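\documentclass[preprint,11pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\dg}{\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{Global Well-Posedness of Nonlocal Fully Nonlinear Parabolic Equations\\ in Time-Inconsistent Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We establish existence, uniqueness and stability of classical solutions, on every time horizon and for data of any size, for the nonlocal fully nonlinear parabolic equations that Lei and Pun solved for short times. These equations contain the unknown and its first two spatial derivatives both at $(t,s,y)$ and at the diagonal point $(s,s,y)$. We assume uniform ellipticity, H\"older continuity in the parameter $t$ with an exponent close to one, and, in dimensions $d\geq3$, convexity or concavity in the Hessian. The last condition is automatic for the equilibrium Hamilton--Jacobi--Bellman equation of a control problem whose costs depend on the initial time, so this equation is globally solvable when the control enters a nondegenerate diffusion coefficient. The key a priori estimate combines the Krylov--Safonov and Evans--Krylov theorems through a sewing argument in $t$. Counterexamples show that none of the three assumptions can be omitted. For costs that also depend on the initial state, we prove global solvability if $d=1$ and exhibit blow-up from smooth data for every $d\geq3$.
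\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}
We are concerned with the solvability, on the whole time horizon, of the problem
\begin{equation}\label{eq:main}
\left\{
\begin{aligned}
u_s(t,s,y)&=F\big(t,s,y,Ju(t,s,y),Ju(s,s,y)\big),\\
u(t,0,y)&=g(t,y),\qquad 0\leq s\leq t\leq T,\quad y\in\R^d,
\end{aligned}
\right.
\end{equation}
where $Ju=(u,u_y,u_{yy})$. We write the last two arguments of $F$ as $z=(z_0,p,q)$ and $\bar z=(\bar z_0,\bar p,\bar q)$. They range over $\R\times\R^d\times\mathbb S^d$, with $\mathbb S^d$ the space of symmetric matrices. We call
\[
G(s,y,z):=F(s,s,y,z,z)
\]
the \emph{diagonal operator}. Lei and Pun \cite[Theorem 3.1]{LP1} solved \eqref{eq:main} for $0\leq s\leq t\leq\delta$ with $\delta$ small. We give structural conditions under which one can take $\delta=T$.

\paragraph{\textbf{Organization of this paper}}
Subsections \ref{sec:tic} and \ref{sec:known} describe the origin of \eqref{eq:main} and what is known about it, and Subsections \ref{sec:ideas} and \ref{sec:contrib} present our method and results. Section \ref{sec:linear} treats linear equations. Section \ref{sec:nonlinear} contains the main result, Theorem \ref{thm:global}. Section \ref{sec:hjb} applies it to time-inconsistent control, Section \ref{sec:sharp} gives the counterexamples, and Section \ref{sec:concl} lists the cases left open.

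\subsection{Time-Inconsistency and the Equilibrium HJB Equation}\label{sec:tic}
An agent steers the diffusion $dX_s=b(s,X_s,e_s)ds+\sigma(s,X_s,e_s)dW_s$ by a control with values in $U\subseteq\R^m$. At time $t$ and state $x$, her cost is
\[
\mathbb E\Big[\int_t^Th(t,s,x,X_s,e_s)\,ds+g(t,x,X_T)\,\Big|\,X_t=x\Big].
\]
Since $h$ and $g$ depend on $(t,x)$, Bellman's principle fails, and one looks instead for a subgame perfect equilibrium among her successive selves \cite{Yong,BKM}. Reverse time, keep the names of the coefficients, and put $a=\frac12\sigma\sigma^\top$ and
\[
\Ham(t,s,x,y,e,p,q)=\tr\big[a(s,y,e)q\big]+b(s,y,e)\cdot p+h(t,s,x,y,e).
\]
Let $\psi(s,y,p,q)$ minimize $\Ham(s,s,y,y,\cdot,p,q)$ over $U$. The \emph{equilibrium Hamilton--Jacobi--Bellman (HJB) equation} for $u(t,s,x,y)$ is
\begin{equation}\label{eq:hjb}
\left\{
\begin{aligned}
u_s&=\Ham\big(t,s,x,y,\hat e(s,y),u_y,u_{yy}\big),\qquad u(t,0,x,y)=g(t,x,y),\\
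\hat e(s,y)&=\psi\big(s,y,(u_y,u_{yy})(s,s,x,y)|_{x=y}\big).
\end{aligned}
\right.
\end{equation}
If $h$ and $g$ do not depend on $x$, as with non-exponential discounting, \eqref{eq:hjb} has the form \eqref{eq:main}. In that case $F$ is affine in $z$, and $G$, a minimum of affine functions, is concave in $z$.

\subsection{Limitations of Earlier Work}\label{sec:known}
Yong \cite{Yong} and Wei, Yong and Yu \cite{WYY} solved the equilibrium HJB equation for uncontrolled $\sigma$, in which case the diagonal Hessian is absent. The first general result that allows this term is the short-time theorem of \cite{LP1}. Its sequels \cite{LP2,LP3} treat systems and dependence on $x$. They obtain global solutions for linear and quasilinear equations and for particular models, while in the fully nonlinear case global existence is conditional on an a priori estimate. Wang, Yong and Zhou \cite[Section 2.4]{WYZ} describe the problem with controlled diffusion as widely open beyond short times, and identify the a priori estimate as the obstacle. More recently, Wang, Yu, Zhang and Zhou \cite{WYZZ} constructed relaxed equilibria with control in the drift only. Desmettre \cite{Des} allows controlled diffusion and proves convergence of discrete-time equilibria, assuming that a classical solution exists.

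\subsection{Insights into the Global Estimate}\label{sec:ideas}
Put $v(s,y)=u(s,s,y)$. The coefficients of \eqref{eq:main} contain $v_{yy}$, so the constant in any Schauder estimate depends on the norm that one is trying to bound. We break this circle in three steps.
\begin{enumerate}[label=(\alph*)]
\item All the equations of the family contain the same $v$. Hence $u(t,\cdot,\cdot)-u(t',\cdot,\cdot)$ solves a \emph{local} linear equation. If the data are $\gamma$-H\"older in $t$, the Krylov--Safonov theorem bounds its $C^\beta$ norm by a multiple of $|t-t'|^\gamma$, however rough the coefficients are.
\item If $u$ is differentiable in $t$, then $v_s=G(s,y,Jv)+u_t(s,s,y)$, an identity familiar from the extended HJB system of \cite{BKM}. By (a), the last term is H\"older continuous in $y$, which suggests applying the Evans--Krylov theory to $v$. For $\gamma<1$ there is no such term. We show instead that, on a cylinder of radius $r$ at the diagonal, the dependence on $t$ causes an error of order $r^{2\gamma+\beta}$. This is negligible for second derivatives if $2\gamma+\beta>2$. The proof borrows the dyadic summation of the sewing lemma \cite{Gub,FP} and the perturbation method of Safonov \cite{Saf} and Caffarelli \cite{CC}.
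\item Once $v$ is bounded in $C^{2+\theta}$, each equation of the family is a local equation with controlled H\"older coefficients.
\end{enumerate}

\subsection{Main Contributions}\label{sec:contrib}
First, Theorem \ref{thm:global} gives global well-posedness of \eqref{eq:main} without any smallness condition or assumed a priori bound. On the way, Theorem \ref{thm:local} shows that for short times the differentiability in $t$ used in \cite{LP1,LP2,LP3} can be replaced by continuity. Second, Theorem \ref{thm:hjb} solves the equilibrium HJB equation with controlled nondegenerate diffusion on any horizon: in every dimension if the costs do not depend on $x$, and for $d=1$ if they do. Third, Propositions \ref{prop:ell}--\ref{prop:time} show that each structural assumption of Theorem \ref{thm:global} is needed, and Proposition \ref{prop:state} shows that the state-dependent equation of \cite{BKM,LP3} can blow up for $d\geq3$.

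\section{Nonlocal Linear Equations}\label{sec:linear}

\subsection{Preliminaries: Banach Spaces and Classical Estimates}
We write $|\cdot|_l$ for the norm of $C^l_b(\R^d)$, and $u(t,s)$ for $u(t,s,\cdot)$. The parabolic distance between $(s,y)$ and $(s',y')$ is $\varrho=(|s-s'|+|y-y'|^2)^{1/2}$. H\"older continuity in $(s,y)$ refers to $\varrho$, and
\[
\langle w\rangle_\beta=\sup|w|+\sup\varrho^{-\beta}|w(s,y)-w(s',y')|.
\]
Fix $\alpha\in(0,1)$. For $0<\tau\leq T$ let $\Delta_\tau=\{(t,s):0\leq s\leq\tau,\ s\leq t\leq T\}$. Let $\Y^l_\tau$ be the Banach space of uniformly continuous $f$ on $\Delta_\tau\times\R^d$ with $[f]_{l,\tau}:=\sup_{\Delta_\tau}|f(t,s)|_l<\infty$, and let
\[
\X^\alpha_\tau=\{u\in\Y^{2+\alpha}_\tau:u_s\in\Y^\alpha_\tau\},\qquad\|u\|_{\alpha,\tau}=[u]_{2+\alpha,\tau}+[u_s]_{\alpha,\tau}.
\]
We regard $g$ as a function independent of $s$, and write $f^\dg(s,y)=f(s,s,y)$. Interpolation between $|\cdot|_\alpha$ and $|\cdot|_{2+\alpha}$ gives
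\begin{equation}\label{eq:time}
|u(t,s)-u(t,s')|_2\leq C\|u\|_{\alpha,\tau}|s-s'|^{\alpha/2}.
\end{equation}
Consequently, if $u\in\X^\alpha_\delta$ vanishes at $s=0$ and $E\in\Y^\alpha_\delta$, then
\begin{equation}\label{eq:product}
[E\cdot Ju]_{\alpha,\delta}+[E\cdot Ju^\dg]_{\alpha,\delta}\leq C\big(\sup|E|+\delta^{\alpha/2}[E]_{\alpha,\delta}\big)\|u\|_{\alpha,\delta}.
\end{equation}

Consider the local equation $w_s=A\cdot Jw+f$ on $[0,\tau]\times\R^d$. Here $A\cdot Jw=cw+b\cdot w_y+\tr[aw_{yy}]$, the coefficients are bounded, and $\lambda I\leq a\leq\Lambda I$ with $\lambda>0$. We call $a$ the principal part of $A$. We use three facts about classical solutions with bounded $Jw$.
\begin{enumerate}[label=(P\arabic*)]
\item \textbf{(Maximum principle)} $|w(s)|_0\leq C\big(|w(0)|_0+\int_0^s|f(s')|_0\,ds'\big)$.
\item \textbf{(Schauder theory \cite[Theorem 5.1.9]{Lun}, \cite{KP})} If $A$ and $f$ are uniformly continuous and bounded in $|\cdot|_\alpha$, and $|w(0)|_{2+\alpha}<\infty$, there is a unique solution, and
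\[
\sup_s\big(|w(s)|_{2+\alpha}+|w_s(s)|_\alpha\big)\leq C\big(|w(0)|_{2+\alpha}+\sup_s|f(s)|_\alpha\big).
\]
\item \textbf{(Krylov--Safonov estimate \cite{KS,Kry1})} There is $\beta=\beta(d,\Lambda/\lambda)\in(0,1)$ such that
\[
\langle w\rangle_\beta\leq C\big(|w(0)|_2+\sup|f|\big).
\]
If $d=1$, then $\langle w_y\rangle_{\beta'}$ obeys the same bound for some $\beta'>0$ \cite{Kru}.
\end{enumerate}
The constants in (P1) and (P3) depend only on $d,\lambda,T$ and $\sup|A|$. The one in (P2) depends also on $\alpha$ and $\sup_s|A(s)|_\alpha$. The stated form of (P3) follows from the interior estimate, applied to $w-w(0)$ extended by zero to $s<0$. If $A,f\in\Y^\alpha_\tau$ and $w|_{s=0}\in\Y^{2+\alpha}_\tau$ depend on $t$, then the solution in (P2) belongs to $\X^\alpha_\tau$. Indeed, it is uniformly continuous in $t$ by (P1), and so are $Jw$ and $w_s$ by interpolation and the equation.

\subsection{Well-Posedness without Differentiability in the Parameter}
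Linear equations were solved in \cite{LP1,LP2,LP3} by differentiating in $t$. We split off a part of the solution that is independent of $t$ instead.

\begin{theorem}\label{thm:linear}
Let $A,B,f\in\Y^\alpha_\tau$ and $g\in\Y^{2+\alpha}_\tau$. Suppose that the principal parts of $A$ and of $A^\dg+B^\dg$ are at least $\lambda I$. Then
\begin{equation}\label{eq:linear}
u_s=A\cdot Ju+B\cdot Ju^\dg+f,\qquad u|_{s=0}=g,
\end{equation}
has a unique solution $u\in\X^\alpha_\tau$, and $\|u\|_{\alpha,\tau}\leq C([f]_{\alpha,\tau}+[g]_{2+\alpha,\tau})$. The constant depends only on $d,\alpha,\lambda,T$ and on the norms and moduli of continuity of $A$ and $B$.
\end{theorem}

\begin{proof}
We first work on the triangle $0\leq s\leq t\leq\delta$. Consider the system for $\phi(s,y)$ and $w(t,s,y)$
\begin{align}
\phi_s&=(A^\dg+B^\dg)\cdot J\phi+B^\dg\cdot Jw^\dg,&\phi|_{s=0}&=0,\label{eq:phi}\\
w_s&=A\cdot Jw+(A-A^\dg)\cdot J\phi+(B-B^\dg)\cdot J(\phi+w^\dg)+f,&w|_{s=0}&=g.\label{eq:w}
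\end{align}
If $(\phi,w)$ solves it, then $u=\phi+w$ solves \eqref{eq:linear}. Every solution $u$ arises in this way: solve $\phi_s=A^\dg\cdot J\phi+B^\dg\cdot Ju^\dg$ with zero initial value and put $w=u-\phi$.

Given $w$ with initial value $g$, solve \eqref{eq:phi} by (P2). Insert $\phi$ and the given $w^\dg$ into \eqref{eq:w}, and call the solution of the resulting local equation $\mathcal Tw$. On the triangle, $|A-A^\dg|+|B-B^\dg|\leq\omega(\delta)$ for a modulus of continuity $\omega$. By (P2) and \eqref{eq:product},
\[
\|\mathcal Tw-\mathcal T\hat w\|\leq C\big(\omega(\delta)+\delta^{\alpha/2}\big)\|w-\hat w\|.
\]
Thus $\mathcal T$ is a $\frac12$-contraction for a $\delta$ that does not depend on $f$ and $g$. This gives existence, uniqueness and the estimate on the triangle. Now $u^\dg$ is known for $s\leq\delta$, so (P2) determines and bounds $u$ on $\Delta_\delta$. Restarting at $s=\delta$, we reach $\tau$ in at most $1+T/\delta$ steps.
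\end{proof}

\section{Nonlocal Fully Nonlinear Equations}\label{sec:nonlinear}

\subsection{Local Solutions and a Continuation Criterion}
Our standing assumption is the following.
\begin{enumerate}[label=(H)]
\item $g\in\Y^{2+\alpha}_T$. On each set $\{|z|,|\bar z|\leq R\}$, the functions $F,F_z,F_{\bar z}$ are bounded, uniformly continuous, uniformly $\alpha$-H\"older in $y$ and uniformly Lipschitz in $(z,\bar z)$, and $F_q,G_q\geq\lambda_RI$ for some $\lambda_R>0$.
\end{enumerate}
This is weaker than the hypotheses of \cite[Theorem 3.1]{LP1}, if ellipticity there is understood to be uniform for bounded $(z,\bar z)$, as the linear theory requires.

\begin{theorem}\label{thm:local}
Assume (H).
\begin{enumerate}[label=(\roman*)]
\item For some $\delta>0$, problem \eqref{eq:main} has a solution in $\X^\alpha_\delta$.
\item For each $\tau\leq T$ and $\theta\in(0,\alpha]$, it has at most one solution in $\X^\theta_\tau$.
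\item Let $\tau^*$ be the supremum of those $\tau$ for which there is a solution $u\in\X^\alpha_\tau$. If $\sup_{\tau<\tau^*}\|u\|_{\theta,\tau}<\infty$ for some $\theta\in(0,\alpha]$, then $\tau^*=T$ and $u$ extends to a solution in $\X^\alpha_T$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $Z[u]=(Ju,Ju^\dg)$ and $DF=(F_z,F_{\bar z})$.

\medskip\noindent(\textbf{Existence}) We linearize at the initial value, as in \cite{Lun,LP1}. Let $(A,B)=DF(\cdot,Z[g])$. Then $A^\dg+B^\dg=G_z(\cdot,Jg^\dg)$, so Theorem \ref{thm:linear} applies. Let $\mathcal Tu$ solve \eqref{eq:linear} with source $f[u]=F(\cdot,Z[u])-(A,B)\cdot Z[u]$. Put $R=2\|\mathcal Tg-g\|_{\alpha,T}+1$, and consider the set of $u\in\X^\alpha_\delta$ with $u|_{s=0}=g$ and $\|u-g\|_{\alpha,\delta}\leq R$. On this set $|Z[u]-Z[g]|\leq CR\delta^{\alpha/2}$ by \eqref{eq:time}. Hence
\[
f[u]-f[\hat u]=E\cdot Z[u-\hat u],\qquad\sup|E|\leq C_R\delta^{\alpha/2},\quad[E]_{\alpha,\delta}\leq C_R.
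\]
By \eqref{eq:product}, $\mathcal T$ is a $\frac12$-contraction for small $\delta$. By the choice of $R$, it maps the set into itself.

\medskip\noindent(\textbf{Uniqueness}) The difference of two solutions $u,\hat u$ solves \eqref{eq:linear} with zero data and
\begin{equation}\label{eq:mean}
(A,B)=\int_0^1DF\big(\cdot,Z[\sigma u+(1-\sigma)\hat u]\big)\,d\sigma\in\Y^\theta_\tau.
\end{equation}
Here $A^\dg+B^\dg$ is an average of values of $G_z$. Theorem \ref{thm:linear} gives $u=\hat u$.

\medskip\noindent(\textbf{Continuation}) Since $u_s$ is bounded, $u(t,\min\{s,\tau\},y)$ converges uniformly on $\Delta_{\tau^*}\times\R^d$ as $\tau\uparrow\tau^*$. By interpolation, the limit is a solution in $\X^\theta_{\tau^*}$. To recover the exponent $\alpha$, let $|k|\leq1$ and $\hat u(t,s,y)=u(t,s,y+k)$. Then $\hat u-u$ solves \eqref{eq:linear} with coefficients \eqref{eq:mean} and source
\[
f=F(t,s,y+k,Z[\hat u])-F(t,s,y,Z[\hat u]).
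\]
By (H), $|f|\leq C|k|^\alpha$ and
\[
|f(t,s,y)-f(t,s,y')|\leq C\min\{|k|,|y-y'|\}^\alpha+C|k|^\alpha|y-y'|^\theta.
\]
Thus $[f]_{\theta,\tau^*}\leq C|k|^{\alpha-\theta}$. The initial value obeys the same bound in $|\cdot|_{2+\theta}$. Theorem \ref{thm:linear} yields $\|\hat u-u\|_{\theta,\tau^*}\leq C|k|^{\alpha-\theta}$, so the second differences of $u_{yy}$ with step $k$ are at most $C|k|^\alpha$. As $\alpha<1$, this implies $u\in\X^\alpha_{\tau^*}$. If $\tau^*<T$, applying (i) at $s=\tau^*$ would contradict the definition of $\tau^*$.
\end{proof}

\subsection{Global Well-Posedness}
Let $K\geq1$, $0<\lambda\leq\Lambda$ and $\gamma\in(0,1]$. The following conditions are required for all values of the arguments.
\begin{enumerate}[label=(G\arabic*)]
\item \textbf{(Uniform ellipticity)} $\lambda I\leq F_q\leq\Lambda I$, $\lambda I\leq G_q\leq\Lambda I$, and
\[
|F_{z_0}|+|F_p|+|G_{z_0}|+|G_p|+|G(s,y,0)|\leq K.
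\]
\item \textbf{(Convexity)} Either $d\leq2$, or each of $F$ and $G$ is convex or concave as a function of $q$ alone.
\item \textbf{(H\"older continuity)} $|g(t)|_{2+\alpha}\leq K$, $|g(t)-g(t')|_2\leq K|t-t'|^\gamma$, and
\[
|G(s,y,z)-G(s',y',z)|\leq K(1+|z|)\varrho^\alpha.
\]
Moreover, $F$ satisfies either
\begin{equation}\tag{A}
|F(t,s,y,z,\bar z)-F(t',s',y',z,\bar z')|\leq K(1+|z|+|\bar z|)\big(|t-t'|^\gamma+\varrho^\alpha\big)+K|\bar z-\bar z'|,
\end{equation}
or, with a constant $K_R$ for each $R$,
\begin{equation}\tag{B}
\begin{aligned}
|F(t,s,y,z,\bar z)-F(t',s,y,z,\bar z)|&\leq K(1+|z_0|+|\bar z|)|t-t'|^\gamma,\\
|F(t,s,y,z,\bar z)-F(t,s',y',z,\bar z')|&\leq K_R(1+|z|)\big(\varrho+|\bar z-\bar z'|\big)^\alpha\quad\text{if }|\bar z|,|\bar z'|\leq R.
\end{aligned}
\end{equation}
\end{enumerate}
The H\"older and Lipschitz bounds of \cite{LP1} imply (G3) with (A) and $\gamma=1$. Unlike \cite{LP1}, we do not take $F$ bounded, which (G1) would rule out. Alternative (B) is designed for HJB equations, where $F_{\bar z}$ is unbounded. With $\beta$ from (P3), set
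\[
\gamma_0=\gamma_0(d,\Lambda/\lambda):=1-\beta/2\in(\tfrac12,1).
\]

\begin{theorem}\label{thm:global}
Assume (H) and (G1)--(G3) with $\gamma>\gamma_0$; in particular, $\gamma=1$ is always allowed. Then, for every $T>0$, problem \eqref{eq:main} has a unique solution $u\in\X^\alpha_T$. Moreover,
\begin{equation}\label{eq:apriori}
\|u\|_{\theta,T}\leq C,\qquad|u(t,s)-u(t',s)|_0\leq C|t-t'|^\gamma,
\end{equation}
where $\theta\in(0,\alpha]$ depends only on $d,\lambda,\Lambda,\alpha,\gamma$, and $C$ depends only on these, on $T$ and $K$, and in case (B) on the constants $K_R$.
\end{theorem}

We prove the theorem in Subsection \ref{sec:proof}, after the lemma on which it rests.

\subsection{A Schauder-Type Estimate on the Diagonal}
Call $\Phi:\mathbb S^d\to\R$ \emph{admissible} if
\[
\lambda\tr q'\leq\Phi(q+q')-\Phi(q)\leq\Lambda\tr q'\qquad\text{whenever }q'\geq0,
\]
and either $d\leq2$ or $\Phi$ is convex or concave. In this subsection, solutions, subsolutions and supersolutions are those of $h_s=\Phi(h_{yy})$ in the viscosity sense. Let $\mathcal P$ be the set of solutions of the form $P_0(y)+s\Phi(D^2P_0)$, where $P_0$ is a polynomial of degree at most two. We need three more classical facts.
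\begin{enumerate}[label=(P\arabic*),start=4]
\item \textbf{(Cauchy problem \cite{CIL,IS})} Each bounded uniformly continuous $f$ is the initial value of a unique solution $S_sf$ that is bounded and uniformly continuous on finite time intervals. The maps $S_s$ form a semigroup. The comparison principle holds between continuous subsolutions bounded above and continuous supersolutions bounded below, when one of them is such a solution.
\item \textbf{(Interior regularity)} There are $\bar\alpha\in(0,1)$ and $C_0$, depending only on $d,\lambda,\Lambda$, such that each solution $h$ in $Q_r=[t_0-r^2,t_0]\times B_r(y_0)$ satisfies
\[
\inf_{P\in\mathcal P}\sup_{Q_{\mu r}}|h-P|\leq C_0\mu^{2+\bar\alpha}\inf_{P\in\mathcal P}\sup_{Q_r}|h-P|,\qquad0<\mu\leq\tfrac12.
\]
\item \textbf{(Campanato criterion \cite[Section 3.3]{Kry2})} Let $0<\theta<1$. If on every ball of radius $r\leq1$ a function $f$ is within $Nr^{2+\theta}$ of a polynomial of degree at most two, then $|f|_{2+\theta}\leq C(N+|f|_0)$.
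\end{enumerate}
Fact (P5) is the interior $C^{2+\bar\alpha}$ estimate for $h-P$, which solves the equation with the admissible operator $\Phi(P_{yy}+\cdot)-\Phi(P_{yy})$. For convex or concave $\Phi$ this is the Evans--Krylov theorem \cite{Kry1,Wang}. For $d\leq2$ see \cite{Kru,And}. In that case $h_s$ is H\"older continuous \cite{Wang}, and the planar elliptic estimate of \cite{Nir}, together with \cite[Theorem 8.1]{CC}, applies to $\Phi(h_{yy})=h_s$ on each time slice.

All our barriers have the form
\begin{equation}\label{eq:barrier}
\chi(s,y)=\big(|y-y_0|^2+4d\Lambda(s-s_0)+c\big)^{\sigma/2},\qquad s\geq s_0,\quad0<\sigma\leq3,\quad c>0.
\end{equation}
Since $\chi_{yy}\leq2\sigma\chi^{1-2/\sigma}I$ and $\chi_s=2d\Lambda\sigma\chi^{1-2/\sigma}$, we have
\begin{equation}\label{eq:super}
\chi_s\geq\Phi(q+\chi_{yy})-\Phi(q)\qquad\text{for all }q,
\end{equation}
and the same holds for $L\chi$ with $L\geq0$. So adding $L\chi$ preserves supersolutions, and subtracting it preserves subsolutions. By (P4), an inequality $|h_1-h_2|\leq L\chi$ between two bounded solutions persists forward in time.

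\begin{lemma}\label{lem:sewing}
Let $\Phi$ be admissible, $0<\theta<\bar\alpha$ and $2+\theta\leq2\gamma+\beta$. Fix $t_0\in(0,T]$, $y_0\in\R^d$ and $N>0$. Let $u(t,s,y)$ be defined for $0\leq s\leq t\leq t_0$, with $Ju$ and $u_s$ bounded and uniformly continuous. Suppose that
\begin{enumerate}[label=(\alph*)]
\item $|u_s-\Phi(u_{yy})|(s,s,y)\leq N(t_0-s+|y-y_0|^2)^{\theta/2}$;
\item $\langle u(t,\cdot,\cdot)-u(t',\cdot,\cdot)\rangle_\beta\leq N(t-t')^\gamma$ on $[0,t']\times\R^d$, for $t'\leq t\leq t_0$;
\item $|u(t_0,0)|_{2+\theta}\leq N$.
\end{enumerate}
Then for each $r\leq1$, the function $u(t_0,t_0,\cdot)$ is within $CNr^{2+\theta}$ of a polynomial of degree at most two on $B_r(y_0)$. Here $C$ depends only on $d,\lambda,\Lambda,\theta,T$.
\end{lemma}

\begin{proof}
Let $0<r\leq\max\{1,\sqrt T\}$. Put $s_0=\max\{t_0-r^2,0\}$ and $Q_r=[s_0,t_0]\times B_r(y_0)$. We first show that the solution $h^r(s)=S_{s-s_0}u(t_0,s_0)$ satisfies
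\begin{equation}\label{eq:approx}
|u(t_0,\cdot,\cdot)-h^r|\leq CNr^{2+\theta}\qquad\text{on }Q_r.
\end{equation}
Let $\chi$ be the barrier \eqref{eq:barrier} with $\sigma=\theta$ and $c=r^2$. Then $\chi\geq r^\theta$ everywhere, and $\chi\leq Cr^\theta$ on $Q_r$. For $s_0\leq a\leq b\leq t\leq t_0$ define
\[
D(t;a,b)=u(t,b)-S_{b-a}u(t,a),\qquad\mathcal D(t;a,b)=\sup_y\frac{|D(t;a,b)(y)|}{\chi(b,y)}.
\]

\noindent(\textbf{Splitting an interval}) For $a\leq m\leq b$ we have
\[
D(t;a,b)=D(t;m,b)+S_{b-m}u(t,m)-S_{b-m}S_{m-a}u(t,a).
\]
The last two terms are solutions that differ by at most $\mathcal D(t;a,m)\chi$ at time $m$, hence also at time $b$. Therefore
\begin{equation}\label{eq:split}
\mathcal D(t;a,b)\leq\mathcal D(t;a,m)+\mathcal D(t;m,b).
\end{equation}

\noindent(\textbf{Changing the parameter}) Let $a<b\leq t'\leq t$ and $L=N(t-t')^\gamma$. Fix $y_1$, and put $c_1=u(t,b,y_1)-u(t',b,y_1)$. By (b),
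\[
|u(t,a,y)-u(t',a,y)-c_1|\leq L\big(|y-y_1|^2+b-a\big)^{\beta/2}.
\]
The right side is the value at time $a$ of a barrier centred at $y_1$. Comparison gives
\[
|S_{b-a}u(t,a)-S_{b-a}u(t',a)-c_1|(y_1)\leq CL(b-a)^{\beta/2}.
\]
Since $y_1$ is arbitrary,
\begin{equation}\label{eq:change}
|D(t;a,b)-D(t';a,b)|_0\leq CN(t-t')^\gamma(b-a)^{\beta/2}.
\end{equation}

\noindent(\textbf{Short intervals at the diagonal}) By (a) and uniform continuity, there is a modulus of continuity $\omega$, which may depend on $u$ and $r$, such that
\[
|u_s-\Phi(u_{yy})|(b,s,y)\leq N'\chi(s,y)\quad\text{for }a\leq s\leq b,\qquad N':=N+\omega(b-a).
\]
By \eqref{eq:super}, the functions $u(b,s,y)\pm N'(s-a)\chi(s,y)$ are a supersolution and a subsolution, respectively. Hence
\begin{equation}\label{eq:short}
\mathcal D(b;a,b)\leq\big(N+\omega(b-a)\big)(b-a).
\end{equation}

\noindent(\textbf{Sewing}) For $0<l\leq t_0-s_0$, let $E(l)$ be the supremum of $\mathcal D(b;a,b)/l$ over the intervals $[a,b]\subseteq[s_0,t_0]$ of length $l$. Apply \eqref{eq:split} with $t=b$ and $m$ the midpoint. Then use \eqref{eq:change} to replace $\mathcal D(b;a,m)$ by $\mathcal D(m;a,m)$. Since $\gamma+\beta/2-1\geq\theta/2$, we obtain
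\[
E(l)\leq E(l/2)+CNr^{-\theta}l^{\theta/2}.
\]
By \eqref{eq:short}, $\limsup_{l\to0}E(l)\leq N$. Summing over the lengths $2^{-j}l$ and using $l\leq r^2$ gives $E(l)\leq CN$, with a constant that does not involve $\omega$. Thus $|D(s;s_0,s)(y)|\leq CNr^{2+\theta}$ for $(s,y)\in Q_r$. By \eqref{eq:change}, the same bound holds for $D(t_0;s_0,s)$, and this is \eqref{eq:approx}.

\medskip\noindent(\textbf{Iteration over scales}) Put $\varepsilon(r)=\inf_{P\in\mathcal P}\sup_{Q_r}|u(t_0,\cdot,\cdot)-P|$. Suppose first that $r\geq\sqrt{t_0}$, so that $s_0=0$. Choose $P\in\mathcal P$ such that $P(0,\cdot)$ is the second-order Taylor polynomial of $u(t_0,0)$ at $y_0$. By (c), $|h^r-P|\leq CN\tilde\chi$ at $s=0$, where $\tilde\chi$ is the barrier with $\sigma=2+\theta$ and $c=r^2$. As $\tilde\chi$ grows faster than $P$, comparison applies and preserves this inequality. Together with \eqref{eq:approx}, this gives $\varepsilon(r)\leq CNr^{2+\theta}$.

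For $r\leq\sqrt{t_0}$, estimate \eqref{eq:approx} and (P5) for $h^r$ give
\[
\varepsilon(\mu r)\leq C_0\mu^{2+\bar\alpha}\varepsilon(r)+CNr^{2+\theta}.
\]
Fix $\mu\leq\frac12$ with $C_0\mu^{\bar\alpha-\theta}\leq\frac12$ and iterate from $r=\sqrt{t_0}$. Since $\varepsilon$ is nondecreasing, $\varepsilon(r)\leq CNr^{2+\theta}$ for all $r\leq\sqrt{t_0}$ as well. Restricting to $s=t_0$ proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{sec:proof}
By Theorem \ref{thm:local}, it suffices to prove \eqref{eq:apriori} for a solution $u\in\X^\alpha_\tau$, uniformly in $\tau$. Constants below depend only on the quantities listed in the theorem. Put $v=u^\dg$ and
\[
m(\tau)=1+\sup_{\Delta_\tau\times\R^d}|u|,\qquad\overline M(\tau)=1+\sup_{\Delta_\tau\times\R^d}|Ju|,\qquad
M(\tau)=\begin{cases}\overline M(\tau)&\text{in case (A)},\\ m(\tau)+\sup_{s\leq\tau}|Jv(s)|_0&\text{in case (B)}.\end{cases}
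\]
Note that $M\leq C\overline M$. Every estimate that follows holds also with $\tau$ replaced by a smaller time. We use the exponents
\[
\theta_1=\min\{\alpha,\ \beta/2,\ \bar\alpha/2,\ 2\gamma+\beta-2\}>0,\qquad\theta_2=\beta\theta_1/3,\qquad\theta=\alpha\theta_2.
\]

\noindent(\textbf{Estimates with rough coefficients}) Comparing $F(t,s,y,0,\bar z)$ first with $F(s,s,y,0,\bar z)$ and then with $G(s,y,\bar z)$, we get from (G1) and (G3) that
\begin{equation}\label{eq:growth}
|F(t,s,y,z,\bar z)|\leq C(1+|z|+|\bar z|).
\end{equation}
For fixed $t$, the mean value theorem in $z$ shows that $u(t,\cdot,\cdot)$ solves a local linear equation with ellipticity constants $\lambda,\Lambda$, bounded coefficients, and source $F(t,s,y,0,Jv)$. By (P1) and (P3),
\begin{equation}\label{eq:rough1}
m(\tau)\leq C+C\int_0^\tau M(s)\,ds,\qquad\langle u(t,\cdot,\cdot)\rangle_\beta\leq CM.
\end{equation}
The difference $u(t,\cdot,\cdot)-u(t',\cdot,\cdot)$ solves an equation of the same kind, with source
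\[
F\big(t,s,y,Ju(t',s,y),Jv\big)-F\big(t',s,y,Ju(t',s,y),Jv\big).
\]
In both cases (A) and (B), this source is bounded by $CM|t-t'|^\gamma$. Thus (P3) gives
\begin{equation}\label{eq:rough2}
\langle u(t,\cdot,\cdot)-u(t',\cdot,\cdot)\rangle_\beta\leq CM|t-t'|^\gamma.
\end{equation}
It follows that $\langle v\rangle_\beta\leq CM$. Interpolating with $|v(s)|_2\leq CM$ gives $\langle v_y\rangle_{\beta/2}\leq CM$. In the same way, $\langle u_y(t,\cdot,\cdot)\rangle_{\beta/2}\leq C\overline M$.

\medskip\noindent(\textbf{The diagonal}) Fix $t_0\in(0,\tau]$ and $y_0$. By (G1) and (G2), the operator
\[
\Phi(q)=G\big(t_0,y_0,v(t_0,y_0),v_y(t_0,y_0),q\big)
\]
is admissible. The equation gives $u_s(s,s,y)=G(s,y,Jv)$. Hence hypothesis (a) of Lemma \ref{lem:sewing} holds with exponent $\theta_1$ and $N=CM$. At distances $\varrho\leq1$ this follows from (G1), (G3) and the H\"older bounds for $v$ and $v_y$, and at larger distances from \eqref{eq:growth}. Hypothesis (b) is \eqref{eq:rough2}, and (c) follows from (G3). The lemma and (P6) yield
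\begin{equation}\label{eq:diag}
\sup_{s\leq\tau}|v(s)|_{2+\theta_1}\leq CM.
\end{equation}
Interpolating this with $|v(s)-v(s')|_0\leq CM|s-s'|^{\beta/2}$, we also get
\begin{equation}\label{eq:diag2}
\langle Jv\rangle_{\theta_2}\leq CM.
\end{equation}
In case (B), estimate \eqref{eq:diag} and the inequality $|v|_2\leq\epsilon|v|_{2+\theta_1}+C_\epsilon|v|_0$ show that $M\leq Cm$. By \eqref{eq:rough1} and Gronwall's lemma, $m\leq C$ and $M\leq C$. So in case (B) we may now use $K_R$ with a fixed $R$.

\medskip\noindent(\textbf{Away from the diagonal}) Fix $(t,s_1)\in\Delta_\tau$ with $s_1>0$, and fix $y_0$. The operator
\[
\Phi(q)=F\big(t,s_1,y_0,\big(u(t,s_1,y_0),u_y(t,s_1,y_0),q\big),Jv(s_1,y_0)\big)
\]
is admissible. By (G1), (G3), \eqref{eq:diag2}, the H\"older bounds for $u$ and $u_y$, and \eqref{eq:growth} at large distances,
\[
|u_s-\Phi(u_{yy})|(t,s,y)\leq C\overline M\big(s_1-s+|y-y_0|^2\big)^{\theta/2},\qquad s\leq s_1.
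\]
Apply Lemma \ref{lem:sewing}, with $t_0=s_1$, to the family all of whose members equal $u(t,\cdot,\cdot)$. Hypothesis (b) is then trivial. With (P6) we obtain $[u]_{2+\theta,\tau}\leq C\overline M$, and interpolation gives $\overline M\leq Cm$. By \eqref{eq:rough1} and Gronwall's lemma, $m\leq C$ in case (A) too.

Hence $[u]_{2+\theta,\tau}\leq C$ in both cases. The equation, (G1), (G3) and \eqref{eq:diag2} then bound $[u_s]_{\theta,\tau}$. The second estimate in \eqref{eq:apriori} follows from \eqref{eq:rough2}.\qed

\begin{remark}[\textbf{Stability}]
Let $u,\hat u\in\X^\alpha_T$ be the solutions for $(F,g)$ and $(\hat F,\hat g)$. Theorem \ref{thm:linear} with the coefficients \eqref{eq:mean} gives
\[
\|u-\hat u\|_{\alpha,T}\leq C\big([g-\hat g]_{2+\alpha,T}+[(F-\hat F)(\cdot,Z[\hat u])]_{\alpha,T}\big).
\]
By \eqref{eq:apriori} and the proof of Theorem \ref{thm:local}(iii), $C$ depends only on $T$ and on the constants and moduli in the hypotheses on the two sets of data.
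\end{remark}

\begin{remark}[\textbf{The solution space of Lei and Pun}]
Suppose in addition that $g$, and $F$ for bounded $(z,\bar z)$, have the regularity assumed in \cite{LP1}. Then (P2), applied to $u(t,\cdot,\cdot)-u(t',\cdot,\cdot)$, shows that $Ju$ is Lipschitz in $t$. By \eqref{eq:time}, $Ju$ and $Ju^\dg$ are therefore $\alpha$-H\"older in $(s,y)$. The difference quotients in $t$ converge to the solution of the local equation $w_s=F_z\cdot Jw+F_t$ with initial value $g_t$, whose coefficients and source are $\alpha$-H\"older in $(s,y)$. Thus $u$ belongs to the space $\Omega^{(2+\alpha)}_{[0,T]}$ of \cite{LP1}, and the conclusion of their Theorem 3.1 holds with $\delta=T$.
\end{remark}

\section{Equilibrium HJB Equations with Controlled Diffusion}\label{sec:hjb}
We now turn to \eqref{eq:hjb}, under the following assumptions.
\begin{enumerate}[label=(E\arabic*)]
\item The functions $a,b,h$ are bounded, uniformly $\alpha$-H\"older in $(s,y)$ and uniformly Lipschitz in $e$. Also $\lambda I\leq a\leq\Lambda I$ and $\sup_{t,x}|g(t,x,\cdot)|_{2+\alpha}<\infty$.
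\item For some $\gamma\in(\gamma_0,1]$, the increments of $g$ and $h$ between $(t,x)$ and $(t',x')$ are at most $K(|t-t'|^\gamma+|x-x'|)$. For $g$ they are measured in $|\cdot|_2$. For $h$ they are measured in the supremum norm and in the Lipschitz seminorm in $e$.
\item For bounded $(p,q)$, the minimizer $\psi$ is uniformly $\alpha$-H\"older in $(s,y)$ and uniformly Lipschitz in $(p,q)$.
\end{enumerate}
We do not require $\psi$ to be differentiable, so control constraints may be active. For example, (E3) holds for $C^2_b$ coefficients if $U$ is compact and convex, $a$ and $b$ are affine in $e$, and $h$ is uniformly convex in $e$. By a \emph{classical solution} of \eqref{eq:hjb} we mean a solution for which $u(\cdot,\cdot,x,\cdot)$ is bounded in $\X^\theta_T$, uniformly in $x$, for some $\theta>0$.

\begin{theorem}\label{thm:hjb}
Assume (E1)--(E3), and let $T>0$ be arbitrary.
\begin{enumerate}[label=(\roman*)]
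\item Equation \eqref{eq:hjb} has at most one classical solution.
\item If $h$ and $g$ do not depend on $x$, a classical solution exists, in every dimension.
\item Let $d=1$ and let $h$ be defined for $(t,s)\in[0,T]^2$. If $h_t,h_x,h_{xx}$ and $g_t,g_x,g_{xx}$ satisfy the same conditions in (E1)--(E2) as $h$ and $g$, a classical solution exists.
\end{enumerate}
\end{theorem}

\begin{proof}
(\textbf{Uniqueness}) Let $u^1,u^2$ be classical solutions, with feedbacks $e^1,e^2$. Put $Z^i=(u^i_y,u^i_{yy})$ and $\bar Z^i(s,y)=Z^i(s,s,y,y)$. By (P1), (E2), interpolation and \eqref{eq:time}, $Z^i$ is H\"older continuous in all its variables. Hence so are $\bar Z^i$ and $e^i$. Let $\nu\in(0,\alpha/2]$ be a common exponent. The function $m(\tau)=\sup_{s\leq\tau}|\bar Z^1(s)-\bar Z^2(s)|_0$ is continuous and vanishes at $0$, and $|e^1-e^2|(s,y)\leq Cm(s)$.

Fix $(t,x)$. The difference $w=(u^1-u^2)(t,\cdot,x,\cdot)$ vanishes at $s=0$ and solves
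\[
w_s=\tr[a(s,y,e^1)w_{yy}]+b(s,y,e^1)\cdot w_y+f,\qquad f=\Ham(t,s,x,y,e^1,Z^2)-\Ham(t,s,x,y,e^2,Z^2).
\]
Let $f_1(s,y)$ be the value of $f$ at $(t,x)=(s,y)$. Minimality makes $f_1$ quadratically small; a related cancellation is used in \cite{Des}. Indeed, write $\bar\Ham(e,Z)=\Ham(s,s,y,y,e,Z)$. Since $e^i$ minimizes $\bar\Ham(\cdot,\bar Z^i)$,
\[
0\leq f_1\leq\bar\Ham(e^1,\bar Z^2)-\bar\Ham(e^1,\bar Z^1)+\bar\Ham(e^2,\bar Z^1)-\bar\Ham(e^2,\bar Z^2)\leq C|e^1-e^2|\,|\bar Z^1-\bar Z^2|\leq Cm(s)^2.
\]
As $|f_1(s)|_\nu\leq C$, interpolation gives $|f_1(s)|_{\nu/4}\leq Cm(s)^{3/2}$. By (E1) and (E2),
\[
|f-f_1|\leq Cm(s)\big(t-s+|x-y|\big)^\nu.
\]
We estimate the part of $w$ with source $f_1$ by (P2). We represent the part with the H\"older continuous source $f-f_1$ by the fundamental solution $\Gamma$. For $j\leq2$ it satisfies \cite[Chapter IV]{LSU}
\[
|D^j_y\Gamma(t,y;s,\xi)|\leq C(t-s)^{-(d+j)/2}e^{-c|y-\xi|^2/(t-s)}.
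\]
Evaluating $w_y$ and $w_{yy}$ at $(s,y)=(t,x)$, we find
\[
|\bar Z^1-\bar Z^2|(t,x)\leq Cm(t)^{3/2}+C\int_0^t(t-s)^{\nu/2-1}m(s)\,ds.
\]
Let $t_*$ be the last zero of $m$. For $t>t_*$ this gives $m(t)\leq C\big(m(t)^{1/2}+(t-t_*)^{\nu/2}\big)m(t)$, which is impossible for $t$ close to $t_*$. Thus $t_*=T$ and $e^1=e^2$, and (P1) gives $u^1=u^2$.

\medskip\noindent(\textbf{Existence without state dependence}) The variable $z_0$ does not occur, so we write $z=(p,q)$ and $F(t,s,y,z,\bar z)=\Ham(t,s,y,\psi(s,y,\bar z),z)$. This function is affine in $z$, and $G=\min_e\Ham(s,s,y,e,z)$ is concave in $z$. The bounds in (G1), understood almost everywhere, and (G3) with (B) follow from (E1)--(E3). To obtain (H), mollify in the direction of the diagonal:
\[
F^\epsilon(t,s,y,z,\bar z)=\int F(t,s,y,z+\xi,\bar z+\xi)\zeta_\epsilon(\xi)\,d\xi=\int\Ham\big(t,s,y,\psi(s,y,\xi),z-\bar z+\xi\big)\zeta_\epsilon(\xi-\bar z)\,d\xi,
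\]
where $\zeta_\epsilon$ is a standard mollifier. By the second formula, $F^\epsilon$ is smooth in $(z,\bar z)$ and has the regularity required in (H). By the first, its diagonal operator is the mollification of $G$, and (G1)--(G3) hold uniformly for $\epsilon\leq1$. Theorem \ref{thm:global} provides solutions $u^\epsilon$ that satisfy \eqref{eq:apriori} uniformly. By the Arzel\`a--Ascoli theorem, $Ju^\epsilon$ converges locally uniformly along a subsequence. The limit solves \eqref{eq:hjb} and belongs to $\X^\theta_T$.

\medskip\noindent(\textbf{Existence for $d=1$}) Let $H(s,y,p,q)=\min_e\Ham(s,s,y,y,e,p,q)$. This concave function of $(p,q)$ has the continuous supergradient $(b,a)(s,y,\psi)$, which is therefore its gradient.

Given a bounded H\"older continuous $Z:[0,T]\times\R\to\R^2$, let $u$ solve the linear problem in the first line of \eqref{eq:hjb} with $\hat e=\psi(s,y,Z)$. By (P1) and (P2) applied to difference quotients, $u_t,u_x,u_{xx}$ exist and solve the same problem with differentiated data. Apply (P3) for $d=1$ to these functions and to their increments in $(t,x)$. It follows that
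\[
(R_0,R_1,R_2)(s,y):=(u_t,\ u_x,\ 2u_{xy}+u_{xx})(s,s,y,y)
\]
is bounded in a H\"older norm, with exponent and bound independent of $Z$. The local problem
\begin{equation}\label{eq:v1}
v_s=H(s,y,v_y-R_1,v_{yy}-R_2)+R_0,\qquad v(0,y)=g(0,y,y),
\end{equation}
is thus a special case of Theorem \ref{thm:global}, with a smaller $\alpha$ and with constants independent of $Z$. Put $\mathcal TZ=(v_y-R_1,v_{yy}-R_2)$. By \eqref{eq:apriori} and \eqref{eq:time}, $\langle\mathcal TZ\rangle_\theta\leq C_1$, with $\theta$ and $C_1$ independent of $Z$.

The set $\{Z:\langle Z\rangle_\theta\leq C_1\}$ is convex, and compact for locally uniform convergence. The map $\mathcal T$ is continuous on it. Indeed, along a convergent sequence the functions $u,u_t,u_x,u_{xx},v$ are precompact together with two derivatives in $y$, and their limits solve the limiting problems, whose solutions are unique. The Schauder--Tychonoff theorem gives a fixed point $Z$. At the fixed point, \eqref{eq:v1} is the linear equation
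\[
v_s=\Ham(s,s,y,y,\hat e,v_y-R_1,v_{yy}-R_2)+R_0.
\]
By the chain rule, $u(s,s,y,y)$ solves this equation too, with the same initial value. Hence it equals $v$. Therefore $Z=(u_y,u_{yy})(s,s,y,y)$, and $u$ solves \eqref{eq:hjb}.
\end{proof}

\begin{remark}[\textbf{Existence of an equilibrium}]
The feedback $\hat e$ is H\"older continuous, so the closed-loop state equation has a unique weak solution. Return to the original direction of time, and suppose that the agent at $(t,x)$ uses a control $e_s$ on $[t,t+\epsilon]$ and $\hat e$ afterwards. By It\^o's formula, her cost changes by
\[
\mathbb E\int_t^{t+\epsilon}\big[\Ham(t,s,x,X_s,e_s,u_y,u_{yy})-\Ham(t,s,x,X_s,\hat e(s,X_s),u_y,u_{yy})\big]ds,
\]
with $u_y,u_{yy}$ evaluated at $(t,s,x,X_s)$. The integrand is H\"older continuous in $(t,x)$ and nonnegative at $(t,x)=(s,X_s)$. The change is thus at least $-C\epsilon^{1+\nu}$ for some $\nu>0$. So $\hat e$ satisfies the equilibrium condition of \cite{BKM}, in the weak formulation, on all of $[0,T]$.
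\end{remark}

\section{Necessity of the Assumptions}\label{sec:sharp}

\subsection{Ellipticity and Convexity}
The hypotheses of \cite[Theorem 3.1]{LP1} alone do not allow $\delta=T$. The mechanism is the breakdown caused by a saturating diffusion flux \cite{GKR}.

\begin{proposition}\label{prop:ell}
Let $d=1$, $T=1$, $g=-\cos y$ and $F=\frac1\pi\arctan q+3\eta(p)$, where $\eta\in C_b^\infty$ is even and $\eta(p)=p^2$ for $|p|\leq1$. Then \eqref{eq:main} has no solution in $\X^\alpha_1$. These data satisfy the hypotheses of \cite[Theorem 3.1]{LP1}, and those of Theorem \ref{thm:global} except for the uniform lower bound $\lambda$.
\end{proposition}

\begin{proof}
Let $u$ be a solution and $w=u(1,\cdot,\cdot)$. Comparing $w$ with its reflection and with its translates shows that $w$ is even and $|w_y|\leq1$. Thus $w_y(s,0)=0$, so $w_s(s,0)\leq\frac12$ and $w(1,0)\leq-\frac12$. On the other hand,
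\[
\frac{d}{ds}w\big(s,\pi(1-s)\big)\geq-\frac12+3w_y^2-\pi w_y\geq-\frac12-\frac{\pi^2}{12}.
\]
Since $w(0,\pi)=1$, this gives $w(1,0)\geq\frac12-\frac{\pi^2}{12}>-\frac12$, a contradiction.
\end{proof}

The next example is derived from the nonclassical elliptic solution of Nadirashvili, Tkachev and Vl\u adu\c t \cite{NTV}.

\begin{proposition}\label{prop:convex}
For $d\geq5$, Theorem \ref{thm:global} is false without (G2), even for $g=0$ and $F$ independent of $(t,\bar z)$.
\end{proposition}

\begin{proof}
It suffices to treat $d=5$, since we can add the Laplacian in further variables. Let $P$ be Cartan's cubic form on $\R^5$, which satisfies $\Delta P=0$ and $|DP|^2=9|y|^4$. By \cite[Theorem 1.1]{NTV}, $w=P/|y|$ solves $\Phi_0(w_{yy})=0$ for a Lipschitz uniformly elliptic $\Phi_0$. The function $w$ is $C^{1,1}$ but not $C^2$.

\medskip\noindent(\textbf{A smooth operator}) The two identities for $P$ give $|D^2P|^2=126|y|^2$ and $|P|\leq|y|^3$. On the unit sphere $S^4$ they give
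\[
\sum_{j,k}P_{ijk}w_{jk}=90y_i+6PP_i=\partial_i\big(45|y|^2+3P^2\big).
\]
The function in parentheses is uniformly convex on the unit ball, since $6\sqrt{126}<90$. Hence $w_{yy}$ embeds $S^4$ as a submanifold $\Sigma\subset\mathbb S^5$. As $\Phi_0$ vanishes on $\Sigma$, no tangent space of $\Sigma$ contains a nonzero semidefinite matrix. By separation and a partition of unity, $\Sigma$ has a smooth positive definite normal field. So there is a smooth elliptic $\Phi_1$, defined near $\Sigma$, that vanishes on $\Sigma$.

Join $\Phi_1$ to $\Phi_0$ by a logarithmic cutoff $\zeta$ that equals one near $\Sigma$ and satisfies $|D\zeta|\leq\epsilon/\operatorname{dist}(\cdot,\Sigma)$. Since $|\Phi_1-\Phi_0|\leq C\operatorname{dist}(\cdot,\Sigma)$, the result is uniformly elliptic for small $\epsilon$. Mollifying it away from $\Sigma$ gives a smooth uniformly elliptic $\Phi$ that vanishes on $\Sigma$.

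Let $W$ be the product of $w$ and a smooth compactly supported function equal to one near $0$. Then $\Phi(W_{yy})=f_0$ almost everywhere, with $f_0\in C_b^\infty$. Since $W\in C^{1,1}$, this holds in the viscosity sense as well.

\medskip\noindent(\textbf{Steering to $W$}) Suppose that the theorem holds without (G2). Fix $N\geq\max\{2,1/(1-\alpha)\}$. Then
\[
V_s=\Phi(V_{yy})-f_0-\frac N{1-s}(V-W),\qquad V(0)=0,
\]
has a classical solution on every interval $[0,\tau]$ with $\tau<1$. Comparison with $W\pm|W|_0(1-s)^N$ gives $|V-W|\leq|W|_0(1-s)^N$. The maximum principle for spatial increments gives $|V_y|\leq|DW|_0+|Df_0|_0$. Since $V_s-\Phi(V_{yy})$ is bounded, the barrier \eqref{eq:barrier} with $\sigma=1$ shows that $V$ is Lipschitz for $\varrho$ on $[0,1)\times\R^5$.

Put $f=-N(V-W)/(1-s)$. For $s'\leq s<1$, these bounds yield
\[
|f(s,y)-f(s',y')|\leq C(s-s')+C\varrho^\alpha(1-s')^{N(1-\alpha)-1}\leq C\varrho^\alpha.
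\]
So $f$ extends to a bounded $\alpha$-H\"older function on $[0,1]\times\R^5$. By our supposition, the problem $u_s=\Phi(u_{yy})-f_0+f$, $u(0)=0$, has a classical solution on $[0,1]$. It equals $V$ for $s<1$, so $u(1)=W\notin C^2$. This is a contradiction.
\end{proof}

\subsection{Blow-Up Caused by Nonlocality}
In the remaining two examples, ellipticity and convexity both hold. The examples are built on a radial singular solution of a linear equation with discontinuous coefficients, following Silvestre \cite{Sil}. The task is to make these coefficients arise from a regular nonlinearity through the diagonal Hessian. For $s\leq1$, $y\in\R^2$ and $\nu\in(0,1)$, put
\[
\tau=1-s,\qquad\rho=(|y|^2+\tau)^{1/2},\qquad w_\nu=(|y|^2-\tau)\rho^{-2\nu}.
\]
With $r=|y|$ and $\sigma=(|y|^2-\tau)/\rho^2\in[-1,1]$, we have
\begin{equation}\label{eq:profile}
\partial_sw_\nu=(1+\nu\sigma)\rho^{-2\nu}>0,\qquad r^{-1}\partial_rw_\nu=2(1-\nu\sigma)\rho^{-2\nu}>0.
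\end{equation}
Homogeneity refers to the scaling $(\tau,y)\mapsto(c^2\tau,cy)$.

\begin{proposition}\label{prop:time}
Let $d\geq2$ and $\gamma<1$. There are $\lambda,\Lambda$ and data $F,g$ satisfying (H) and (G1)--(G3) with this $\gamma$, with $F$ affine in $z$ and $G=\tr q$, for which \eqref{eq:main} with $T=1$ has no solution in $\X^\alpha_1$. Thus $\gamma_0$ cannot be replaced by a number less than one that is independent of $\Lambda/\lambda$.
\end{proposition}

\begin{proof}
We may assume that $d=2$ and $\gamma\geq\frac12$. Fix $\nu\in(\gamma,1)$. By \eqref{eq:profile}, $D^2w_\nu$ has a positive eigenvalue at each point. A partition of unity on the compact set $\{\rho=1\}$ gives a positive definite matrix field $B$, smooth for $\rho>0$ and homogeneous of degree zero, with $\tr[BD^2w_\nu]>0$. Put $A=(\partial_sw_\nu/\tr[BD^2w_\nu])B$. This field is uniformly elliptic, and $\partial_sw_\nu=\tr[AD^2w_\nu]$.

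Let $w=\Xi(w_\nu)$, where $\Xi$ is smooth, nondecreasing, the identity on $(-\infty,1]$ and constant on $[2,\infty)$. Then $w=w_\nu$ for $\rho\leq1$, and $f=w_s-\tr[Aw_{yy}]$ is smooth and compactly supported on $[0,1]\times\R^2$. Put $\varphi(t)=-(1-t)^\gamma$, and for $s<1$ let $v$ solve
\[
v_s=\Delta v+\varphi'(s)w,\qquad v(0)=0.
\]
The function $v$ is radial, so $k=r^{-1}v_r$ is an eigenvalue of $v_{yy}$. Regarded as a radial function on $\R^4$, $k$ solves the heat equation with the nonnegative source $\varphi'r^{-1}w_r$.

Let $\rho=\rho(s,y)\leq\frac12$. In Duhamel's formula for $k(s,y)$, keep only the points $(s',\xi)$ with $2\rho^2\leq1-s'\leq3\rho^2$ and $|\xi|\leq\rho$. They form a set of measure $c\rho^6$. On it the heat kernel is at least $c\rho^{-4}$, and by \eqref{eq:profile} the source is at least $c\rho^{2\gamma-2-2\nu}$. Therefore
\begin{equation}\label{eq:clock}
|v_{yy}|\geq k\geq c_0\rho^{-\epsilon}\quad\text{for }\rho\leq\tfrac12,\qquad\epsilon:=2(\nu-\gamma)>0.
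\end{equation}

Take a smooth $\Theta:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals one on $[1,\infty)$. Define
\begin{align*}
a(s,y,\bar q)&=I+\Theta\big(c_0^{-2}\rho^{2\epsilon}|\bar q|^2+4\rho^2\big)\big(A(s,y)-I\big),\\
F&=\tr\big[a(s,y,\bar q)(q-\bar q)\big]+\tr\bar q+\big(\varphi(t)-\varphi(s)\big)f(s,y),\\
g&=\big(\varphi(t)-\varphi(0)\big)w(0,y).
\end{align*}
For bounded $\bar q$ we have $a=I$ near $\rho=0$. So $a$ is smooth, with bounded derivatives for bounded $\bar q$. Hence (H) and (G1)--(G3) hold, with alternative (B). By \eqref{eq:clock}, $a(s,y,v_{yy})=A(s,y)$ for all $s<1$. Substitution now shows that
\[
u(t,s,y)=v(s,y)+\big(\varphi(t)-\varphi(s)\big)w(s,y)
\]
solves \eqref{eq:main} for $s<1$. It is the only solution, by Theorem \ref{thm:local}(ii), and its Hessian is unbounded, by \eqref{eq:clock}.
\end{proof}

\begin{proposition}\label{prop:state}
Let $d\geq3$ and $T=1$. There is a control problem satisfying (E1)--(E3) for which \eqref{eq:hjb} has no classical solution. Its control set is a square, the data $a,b,h,g$ belong to $C_b^\infty$ and do not depend on $t$, and the minimizer $\psi$ is unique and smooth.
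\end{proposition}

\begin{proof}
It suffices to treat $d=3$. Below, $\rho$ and $w_{1/2}$ are functions of $(s,y_1,y_2)$, and $\Delta=\partial_1^2+\partial_2^2$.

\medskip\noindent(\textbf{The singular profile}) On $\{\rho=1\}$ we compute
\[
\partial_sw_{1/2}=\tfrac32-\tau>0,\qquad\Delta w_{1/2}=1-\tau+6\tau^2>0,\qquad|\partial_1w_{1/2}|\leq3.
\]
By compactness and homogeneity, for small $\epsilon>0$ the function $w=\rho^{-\epsilon}(4y_1+w_{1/2})$ satisfies
\[
w_s>0,\qquad\Delta w>0,\qquad\partial_1w\geq c\rho^{-\epsilon}\qquad\text{for }\rho>0.
\]
The ratio $k=w_s/\Delta w$ is positive, smooth for $\rho>0$ and homogeneous of degree zero. Choose $0<\kappa<\mu$ with $\sup|k-\mu|<\kappa$. Let $\tilde w$ be the product of $w$ and a smooth compactly supported function of $(y_1,y_2)$ equal to one near the origin. Put
\[
L=\frac1{\mu-\kappa},\qquad\omega^*=\arcsin\frac{\mu-k}\kappa,\qquad\Pi=e^{-Ls}\partial_1\tilde w,\qquad\vartheta=y_3-x_3.
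\]
We shall arrange that the solution for $s<1$ is
\begin{equation}\label{eq:blow}
u(t,s,x,y)=e^{-Ls}\,\tilde w(s,y_1,y_2)\sin\vartheta.
\end{equation}

\noindent(\textbf{The control problem}) The function $\eta(\xi)=\log(1+e^{-\xi})$ is positive and strictly convex, with $-1<\eta'<0$. Let $\ell_\phi$ be the affine function tangent to $\eta$ at $\tan\phi$. Its two coefficients extend smoothly to $\phi\in[-\frac\pi2,\frac\pi2]$. We have $\ell_\phi(\xi)\leq\eta(\xi)$, with equality only for $\phi=\arctan\xi$. Define
\begin{align*}
h_0&=\eta(\Pi)\tan\omega^*,\\
h_1&=e^{-Ls}(\tilde w_s-k\Delta\tilde w)\sin\vartheta+h_0\sin\omega^*+\big[\eta(\Pi)+\eta'(\Pi)\Pi(\cos\vartheta-1)\big]\cos\omega^*.
\end{align*}
Near $\rho=0$, the term $\tilde w_s-k\Delta\tilde w$ vanishes, and $\eta^{(j)}(\Pi)=O(\exp(-c\rho^{-\epsilon}))$ for every $j\geq0$. All derivatives of $\Pi$ and $\omega^*$ grow at most like powers of $1/\rho$. Hence $h_0$ and $h_1$ extend to $C_b^\infty$ functions for $0\leq s\leq1$. For a control $(\omega,\phi)\in U=[-\frac\pi2,\frac\pi2]^2$, set
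\[
\Ham=(\mu-\kappa\sin\omega)(q_{11}+q_{22})+Lq_{33}-\ell_\phi(q_{13})\cos\omega-h_0\sin\omega+h_1.
\]
This function is affine in $q$ with $C_b^\infty$ coefficients. It is uniformly elliptic, because $a_{11}=a_{22}\geq\mu-\kappa$, $a_{11}a_{33}\geq1$ and $|a_{13}|\leq\frac12$. Since $\cos\omega\geq0$ and $\eta>0$, its unique minimizer is
\[
\psi=\Big(\arctan\frac{\kappa(q_{11}+q_{22})+h_0}{\eta(q_{13})},\ \arctan q_{13}\Big),
\]
which satisfies (E3). Let $g$ be the value of \eqref{eq:blow} at $s=0$.

\medskip\noindent(\textbf{Blow-up}) For the function \eqref{eq:blow} we have $u_{13}=\Pi\cos\vartheta$. At $x=y$ we have $u_{11}=u_{22}=0$ and $u_{13}=\Pi$, so $\hat e=(\omega^*,\arctan\Pi)$. With this control, the definition of $h_1$ gives, for all $x$,
\[
\Ham=k\Delta u-Lu+e^{-Ls}(\tilde w_s-k\Delta\tilde w)\sin\vartheta=u_s.
\]
Thus \eqref{eq:blow} is a classical solution on every horizon less than $1$, and it is the only one by Theorem \ref{thm:hjb}(i). Its gradient is unbounded as $s\uparrow1$, so there is no classical solution for $T=1$.
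\end{proof}

\section{Conclusions}\label{sec:concl}
For data that are Lipschitz in the external time parameter, nonlocality in time causes no loss of regularity: the ellipticity and convexity conditions of the local theory, imposed on $F$ and on its diagonal operator, give global classical solutions. This settles the global solvability of the equilibrium HJB equation with controlled nondegenerate diffusion, bounded data, a locally Lipschitz minimizer and costs that depend on the initial time. Dependence on the initial state behaves differently, since it can destroy classical solutions when $d\geq3$.

Three questions remain open. We do not know whether (G2) can be dropped for $d=3,4$. It enters our proof only through (P5), so this is a question about local equations. We have not decided the state-dependent case for $d=2$. Finally, we have not determined the best threshold $\gamma_0$ for a given ratio $\Lambda/\lambda$. Degenerate diffusions and unbounded data are not treated here.

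\end{document}
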